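\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}

\begin{document}

\title{A determinantal formula for the stationary horizon}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stationary horizon, Busemann process, TASEP, multi-line queue}
\subjclass[2020]{60K35, 60C05, 05E05}

\begin{abstract}
The stationary horizon is a coupling of Brownian motions $G_\mu$, one for
each drift. It is the Busemann process of the directed landscape. For fixed
$t>0$, we show that the joint distribution function of
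$G_{\mu_1}(t),\dots,G_{\mu_k}(t)$ is a $k\times k$ determinant of Gaussian
tail probabilities. This gives the law of the jump process
$\mu\mapsto G_\mu(t)$ in closed form, and shows that the process is not
Markov. The formula is the limit of an exact one for the multi-type TASEP on
a ring, which we prove by changing a single site in a multi-line queue.

We end with a conjecture for exponential last-passage percolation.
\end{abstract}

\maketitle

\section{Introduction}
In the \emph{totally asymmetric simple exclusion process} (TASEP), particles
on $\Z$ or on a ring hop in one direction and never share a site. Driving
several copies with different densities by the same clocks gives the
\emph{multi-type} TASEP, whose stationary distribution was constructed from
\emph{multi-line queues} by Ferrari and Martin~\cite{FM}. Amir, Angel and
Valk\'o~\cite{AAV} coupled all densities at once in the \emph{TASEP speed
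process}. Under diffusive scaling each density becomes a Brownian motion with
drift, and the whole family converges~\cite{BSS2} to the \emph{stationary
horizon} $(G_\mu)_{\mu\in\R}$. This process was discovered by
Busani~\cite{Bu} and, independently, by Sepp\"al\"ainen and
Sorensen~\cite{SS}. It is also the Busemann process of the directed
landscape~\cite{BSS1}, and is believed to be universal in the KPZ class.

For fixed $t>0$, the map $\mu\mapsto G_\mu(t)$ is an increasing step
function. In the directed landscape its jumps mark exceptional directions, in
which infinite geodesics fail to coalesce. What is its law? For the analogous
process on one edge of exponential last-passage percolation, Fan and
Sepp\"al\"ainen~\cite{FS} found that the increments are independent.
Sepp\"al\"ainen and Sorensen~\cite{SS} showed that this fails for the
stationary horizon. They computed the law of one increment, and left open an
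explicit description of the law of the whole process. For three or more
directions, the descriptions we know of are constructions: iterated queueing
maps applied to Brownian motions~\cite{Bu,SS} or, on the lattice,
last-passage times in an auxiliary finite grid~\cite{BEMSS}. For the speed
process, \cite{AAV} gives the joint law of three consecutive speeds, and
results on more speeds in special orders.

We solve this problem. For any number of directions, the joint distribution
function is a determinant, and so is the joint density of the locations and
levels of all the jumps in an interval. Along the way we find the law of the
multiset of any number of consecutive speeds.

The proof rests on an idea of Aas and Sj\"ostrand~\cite{AS}. They compared
two multi-line queues that differ in one site of the last queue, obtained a
recurrence for stationary probabilities, and ran an induction that fills the
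last queue until it can be removed. We apply the same comparison to
\emph{cumulative} probabilities, for which the recurrence has only one term.

In Section~\ref{sec:results} we state the results, and in
Section~\ref{sec:queues} we recall multi-line queues.
Sections~\ref{sec:first} and~\ref{sec:second} contain one recurrence each,
and Section~\ref{sec:det} prepares the determinant for an induction. The main
theorem is proved in Section~\ref{sec:proof}, and the density of the paths is
computed in Section~\ref{sec:explicit}. Section~\ref{sec:future} has some
open questions and a conjecture.

\section{Notation and results}\label{sec:results}
We normalize the stationary horizon as in~\cite{BSS1,BSS2}. Fix $t>0$ and
write $G_\mu$ for $G_\mu(t)$. This variable is normal with mean $2\mu t$ and
variance $2t$. Almost surely, $\mu\mapsto G_\mu$ is weakly increasing,
right-continuous and piecewise constant, with finitely many jumps in each
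bounded interval~\cite{Bu,SS}. The only other fact that we need is the limit
theorem of~\cite{BSS2}, which is recalled in Section~\ref{sec:proof}.

Here is our main theorem.

\begin{theo}\label{th:main}
For $\mu_1<\dots<\mu_k$ and $y_1\le\dots\le y_k$,
\[
\PP(G_{\mu_j}\ge y_j\ \forall j)
=\det\Bigl[e^{\mu_j(y_j-y_i)}
\bigl(\PP(G_{\mu_j}\ge y_i)-\one_{i<j}\bigr)\Bigr]_{i,j=1}^k .
\]
\end{theo}

The ordering of the $y_j$ is no restriction, since replacing each $y_j$ by
$\max_{i\le j}y_i$ does not change the event. Thus the theorem determines the
law of the process. If the exponential factors are deleted, the right hand
side becomes Warren's formula for coalescing Brownian motions~\cite{Wa}.

Before turning to the proof, we draw one consequence. Let $\varphi$ be the
normal density with mean $0$ and variance $2t$, and put
\[
f^+_\mu(y)=\int_y^\infty e^{\mu(s-y)}\varphi(s)\,ds,\qquad
f^-_\mu(y)=-\int_{-\infty}^y e^{\mu(s-y)}\varphi(s)\,ds.
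\]
Since $G_\mu$ has density $e^{\mu y-\mu^2t}\varphi(y)$, the theorem says that
\begin{equation}\label{eq:f}
\PP(G_{\mu_j}\ge y_j\ \forall j)
=\prod_{j=1}^k e^{\mu_jy_j-\mu_j^2t}\cdot\det\bigl[f^\pm_{\mu_j}(y_i)\bigr],
\end{equation}
with the sign $+$ if $i\ge j$ and $-$ if $i<j$. For both signs,
\begin{equation}\label{eq:ode}
-\partial_yf^\pm_\mu=\varphi+\mu f^\pm_\mu .
\end{equation}

\begin{coro}
For any $\mu_1<\mu_2<\mu_3$, the variables $G_{\mu_1}$ and $G_{\mu_3}$ are
not conditionally independent given $G_{\mu_2}$. In particular,
$\mu\mapsto G_\mu$ is not a Markov process.
\end{coro}
\begin{proof}
Let $y_1<y_2<y_3$ and write $f_j^\pm=f^\pm_{\mu_j}$. Applying
$-\partial/\partial y_2$ to \eqref{eq:f} replaces the matrix by
\[
M=\begin{pmatrix}
f_1^+(y_1)&f_2^-(y_1)&f_3^-(y_1)\\
\varphi(y_2)+(\mu_1-\mu_2)f_1^+(y_2)&\varphi(y_2)&
\varphi(y_2)+(\mu_3-\mu_2)f_3^-(y_2)\\
f_1^+(y_3)&f_2^+(y_3)&f_3^+(y_3)
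\end{pmatrix}.
\]
Let $M_{I,J}$ be the minor with rows $I$ and columns $J$. The principal
minors containing the index $2$ arise in the same way from the subfamilies of
directions. So, by continuity, conditional independence would give
$M_{2,2}\det M=M_{12,12}M_{23,23}$ for all $y_1<y_2<y_3$. By the
Desnanot--Jacobi identity this means that $M_{12,23}M_{23,12}=0$. But
$f_\mu^\pm(y)\sim2t\varphi(y)/y$ as $y\to\pm\infty$, for every $\mu$. Hence,
as $y_1\to-\infty$ and $y_3\to\infty$,
\[
\frac{M_{12,23}}{f_2^-(y_1)}\to(\mu_3-\mu_2)f_3^-(y_2)\ne0,\qquad
\frac{M_{23,12}}{f_2^+(y_3)}\to(\mu_1-\mu_2)f_1^+(y_2)\ne0.\qedhere
\]
\end{proof}

Theorem~\ref{th:main} has two discrete versions. Let $(U_i)_{i\in\Z}$ be the
TASEP speed process. That is, start the TASEP on $\Z$ with a particle of
class $i$ at each site $i$, and let $U_i\in[-1,1]$ be the limiting speed of
that particle. Fix $m\ge1$ and put
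\[
N_\rho=\#\{1\le i\le m: U_i\le2\rho-1\}.
\]
This variable is binomial with parameters $m$ and $\rho$.

\begin{theo}\label{th:line}
For $0<\rho_1<\dots<\rho_k<1$ and integers $0\le a_1\le\dots\le a_k\le m$,
\[
\PP(N_{\rho_j}\ge a_j\ \forall j)
=\det\Bigl[\Bigl(\frac{\rho_j}{1-\rho_j}\Bigr)^{a_j-a_i}
\bigl(\PP(N_{\rho_j}\ge a_i)-\one_{i<j}\bigr)\Bigr]_{i,j=1}^k .
\]
\end{theo}

On a ring with sites $1,\dots,n$, a state of the multi-type TASEP is a word
of length $n$ with letters in $\{1,\dots,k,\infty\}$. Two cyclically adjacent
letters swap at rate one if the left one is larger. Let $c_j$ be the number
of letters that are at most $j$, and assume that $0<c_1<\dots<c_k<n$. For a
word sampled from the stationary distribution, let $N_j$ be the number of
such letters among the first $m$.

\begin{theo}\label{th:ring}
Let $c_j=a_j+b_j$, where $0\le a_1\le\dots\le a_k\le m$ and
$0\le b_1\le\dots\le b_k\le n-m$ are integers. Then
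\[
\PP(N_j\ge a_j\ \forall j)=\prod_{j=1}^k\binom n{c_j}^{-1}\cdot
\det\biggl[\sum_{d\in\Z}(\one_{d\ge0}-\one_{i<j})
\binom m{a_i+d}\binom{n-m}{b_j-d}\biggr]_{i,j=1}^k .
\]
\end{theo}

For instance, take $n=4$ and $c=(1,2,3)$. The words $123\infty$,
$12\infty3$, $132\infty$, $13\infty2$, $1\infty23$ and $1\infty32$, and their
cyclic shifts, have probabilities $9$, $3$, $3$, $3$, $5$ and $1$ in units of
$1/96$. For $m=2$ and $a=(1,1,2)$, the event is that the first two letters
form the set $\{1,2\}$ or $\{1,3\}$. It contains eight words, and indeed
\[
(9+3+3+1)+(3+3+3+5)=30=
\det\begin{pmatrix}2&-1&-1\\2&5&-1\\1&2&2\end{pmatrix}.
\]

\section{Queues and multi-line queues}\label{sec:queues}
When convenient, we regard a subset of the ring as an $n$-periodic subset of
$\Z$. A \emph{height function} of such a set $I$ is a function $h$ on $\Z$
with $h(p)-h(p-1)=\one_I(p)$.

\subsection{Queues}
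A \emph{queue} is a subset $Q$ of the ring, whose elements are called
\emph{terminal} sites. Given a set $I$ with $|I|\le|Q|$, put a particle at
each site of $I$ and release the particles one at a time. Each makes zero or
more steps to the right and stops at the first terminal site that is still
\emph{open}, meaning that no particle has stopped there. Let $Q(I)$ be the
set of sites where the particles stop.

Let $\phi(p)$ be the number of particles that step from $p$ to $p+1$. Then
\[
\phi(p)=\phi(p-1)+\one_I(p)-\one_{Q(I)}(p)
=\max\bigl(0,\ \phi(p-1)+\one_I(p)-\one_Q(p)\bigr),
\]
because a terminal site that stays open is never visited. Also, $\phi$ has a
zero: if $I\ne\emptyset$, it vanishes where the last particle stops.
Iterating the recursion back to the most recent zero gives
\[
\phi(p)=\max_{p'\le p}\bigl(|I\cap(p',p]|-|Q\cap(p',p]|\bigr).
\]
In particular $Q(I)$ does not depend on the order of release. If $h$ is a
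height function of $I$, then $h-\phi$ is a height function of $Q(I)$, and
\begin{equation}\label{eq:queue}
(h-\phi)(p)=\min_{p'\le p}\bigl(h(p')+|Q\cap(p',p]|\bigr).
\end{equation}

\subsection{Multi-line queues}
A \emph{multi-line queue} is a sequence $\bQ=(Q_1,\dots,Q_k)$ of queues whose
sizes $c_j=|Q_j|$ are weakly increasing. We draw it as an array with $Q_1$ in
the top row. Put
\[
S_j=Q_k(Q_{k-1}(\cdots Q_{j+1}(Q_j)\cdots)),\qquad N_j(p)=|S_j\cap[1,p]| .
\]
Then $S_1\subseteq\dots\subseteq S_k=Q_k$. The \emph{output} of $\bQ$ is the
word in which the letters that are at most $j$ occupy $S_j$, for each $j$.

\begin{theo}[Ferrari and Martin~\cite{FM}]\label{th:FM}
If the $Q_j$ are independent and uniformly random subsets of sizes
$c_1<\dots<c_k$, then the output is distributed according to the stationary
distribution of the TASEP.
\end{theo}

Let $h_j$ be the height function of $Q_j$ with $h_j(0)=0$. For
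$j\le l\le k$, put
\begin{equation}\label{eq:path}
H_j^l(p)=\min_{p_0,\,r}
\Bigl(h_j(p_0)+\#\{s\in(p_0,p]: s\in Q_{r(s)}\}\Bigr),
\end{equation}
where $p_0\le p$ and $r$ is a weakly increasing map from the integers in
$(p_0,p]$ to $\{j,\dots,l\}$. We have $H_j^j=h_j$, and $H_j^l$ is obtained
from $H_j^{l-1}$ by the operation \eqref{eq:queue} with $Q=Q_l$. So
$H_j:=H_j^k$ is a height function of $S_j$, and
\[
N_j(p)=H_j(p)-H_j(0).
\]
Extending $r$ to the left by the value $j$ does not change the expression in
\eqref{eq:path}. We may therefore assume that $p_0<p$ and that $n$ divides
$p_0$, in which case $h_j(p_0)=c_jp_0/n$.

\begin{defi}
Let $u$ be a word of length $n$ with letters in $\{1,\dots,k,\infty\}$, not
all of which need occur. Let $u(j,p)$ be the number of letters that are at
most $j$ among its first $p$ letters. A multi-line queue with $k$ rows
\emph{dominates} $u$ if
\[
c_j=u(j,n)\quad\text{and}\quad N_j(p)\ge u(j,p)
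\qquad\text{for all } 1\le j\le k,\ 0\le p\le n.
\]
We put
\[
[u]_k(x_1,\dots,x_n)=\sum_{\bQ}\prod_{j=1}^k\prod_{s\in Q_j}x_s,
\]
summing over all $\bQ$ that dominate $u$. For $k=0$ the sum is $1$.
\end{defi}

This bracket differs from the one in~\cite{AS}: the weights are attached to
sites, and the output need not be equal to $u$.

If $u$ has no letter $\infty$, then every site of the last queue is terminal
and no particle moves in it. Writing $u^-$ for the word obtained by changing
each $k$ to $\infty$, we get
\begin{equation}\label{eq:full}
[u]_k=x_1\cdots x_n\,[u^-]_{k-1}.
\end{equation}
The next two sections give recurrences that reduce any word to this case.
They are the Knop--Sahi relations~\cite{Kn,Sahi} for nonsymmetric Macdonald
polynomials, specialized to Demazure characters as in~\cite{San}. Exchange
relations of this kind were used for exclusion processes in~\cite{Ca,CMW}. We
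prove what we need directly.

\section{The first lemma}\label{sec:first}
Let us see what happens when site $1$ is removed from a queue. Take $n=8$,
$P=\{1,2,4,6,7\}$ and $I=\{1,2,8\}$. Then $P(I)=\{1,2,4\}$, and the sites $6$
and $7$ stay open. For $Q=P\setminus\{1\}$ we get $Q(I)=\{2,4,6\}$, and only
$7$ stays open. The leftmost open site has been lost, and nothing else has
changed.

This holds in general. The following lemma is a version
of~\cite[Lemma~5.2(a)]{AS}, and we prove it in the same way.

\begin{lemma}\label{lm:toggle}
Let $\bP$ and $\bQ$ be multi-line queues with $k$ rows that agree except that
$1\in P_k$ and $1\notin Q_k$. Then, for $j\le k$ and $1\le p\le n$,
\[
N_j^{\bQ}(p)=\min\bigl(N_j^{\bP}(p),\ N_k^{\bP}(p)-1\bigr).
\]
\end{lemma}
\begin{proof}
This is clear for $j=k$. For $j<k$, the sets $S_j(\bP)$ and $S_j(\bQ)$ are
obtained by feeding the same set of particles to $P_k$ and to $Q_k$. Release
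them in the same order in both queues. We claim that whenever
$O\subseteq[1,n]$ is the set of open sites in $P_k$, the set of open sites in
$Q_k$ is $O\setminus\{\min O\}$.

This is true at the start. If the next particle stops in $P_k$ at a site
other than $\min O$, it stops at the same site in $Q_k$. If it stops at
$\min O$ in $P_k$, then in $Q_k$ it continues to the second smallest element
of $O$, which is the new minimum. The claim follows by induction.

Thus $S_j(\bQ)=(S_j(\bP)\cup\{s\})\setminus\{1\}$, where
$s=\min(P_k\setminus S_j(\bP))$. For $p<s$ we get
$N_j^{\bQ}(p)=N_j^{\bP}(p)-1=N_k^{\bP}(p)-1$. For $p\ge s$ we get
$N_j^{\bQ}(p)=N_j^{\bP}(p)\le N_k^{\bP}(p)-1$.
\end{proof}

In~\cite{AS} this comparison leads to a sum over many output words.
Domination does not distinguish between those words, so our recurrence has a
single term.

\begin{lemma}\label{lm:first}
For any word $v$ of length $n-1$,
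\[
[k\,v]_k(x_1,\dots,x_n)=x_1\,[v\,\infty]_k(x_2,\dots,x_n,x_1).
\]
\end{lemma}
\begin{proof}
Let $u=kv$. If $\bP$ dominates $u$, then $1\in P_k$. If $\bQ$ dominates
$v\infty$ when the sites are read in the order $2,\dots,n,1$, then
$1\notin Q_k$. So it suffices to show that, for a pair $(\bP,\bQ)$ as in
Lemma~\ref{lm:toggle} with $|P_j|=u(j,n)$ for all $j$, these two conditions
are equivalent.

No $S_j(\bQ)$ contains site $1$, so the condition on $\bQ$ reads
\[
N_k^{\bQ}(p)\ge u(k,p)-1,\qquad N_j^{\bQ}(p)\ge u(j,p)\quad(j<k),
\]
for $1\le p\le n$. The first inequality is equivalent to
$N_k^{\bP}(p)\ge u(k,p)$. When it holds, we have
$N_k^{\bP}(p)-1\ge u(j,p)$ for $j<k$, because $u$ begins with $k$. By
Lemma~\ref{lm:toggle}, the second inequality is then equivalent to
$N_j^{\bP}(p)\ge u(j,p)$.
\end{proof}

\section{The second lemma}\label{sec:second}
Lemma~\ref{lm:first} needs a letter $\infty$ at the end of the word, so we
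must be able to move such letters. For $1\le i<n$, let $s_i$ exchange $x_i$
and $x_{i+1}$, or the $i$th and $(i+1)$th letters of a word. The Demazure
operator is
\[
\pi_ig=\frac{x_ig-x_{i+1}s_ig}{x_i-x_{i+1}}.
\]

\begin{lemma}\label{lm:second}
If $u_i\ge u_{i+1}$, then $[u]_k$ is symmetric in $x_i$ and $x_{i+1}$. If
$u_i<u_{i+1}$, then $[s_iu]_k=\pi_i[u]_k$.
\end{lemma}
\begin{proof}
We use the bracketing rule of Lascoux and Sch\"utzenberger. Call a row of a
multi-line queue an $L$-row if site $i$ is terminal and site $i+1$ is not,
and an $R$-row in the opposite case. Read these rows from the top, and match
them like brackets, with $R$ opening and $L$ closing. The unmatched rows
spell $L^{d-e}R^e$ for some $0\le e\le d$. Varying $e$, while keeping
everything else fixed, gives a \emph{string} of $d+1$ multi-line queues with
the same matched pairs. We call the one with $e=0$ the \emph{head}. The
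strings partition the multi-line queues with given row sizes. We need three
facts about a string.

\smallskip
(a) \emph{For $p\not\equiv i\pmod n$, each $H_j^l(p)$ is constant on the
string.}

For $l_1\le l_2$, consider the minimum of
$\one_{Q_g}(i)+\one_{Q_{g'}}(i+1)$ over $l_1\le g\le g'\le l_2$. It is $2$
exactly when both sites are terminal in all these rows. It is $0$ exactly
when one of the rows has neither site terminal, or the rows include an
$R$-row above an $L$-row. The latter happens exactly when they include a
matched pair. So this minimum is constant on the string.

Now take $p_0$ divisible by $n$ in \eqref{eq:path}. The periodic copies of
$i$ and $i+1$ in $(p_0,p]$ come in adjacent pairs. When we pass to another
member of the string, we can change $r$ on each pair, staying between its two
old values, without increasing the count. By symmetry, (a) follows.

\smallskip
(b) \emph{Each $H_j(i)$ takes the same value on all members other than the
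head.}

Let $g$ be the largest index with $i\notin Q_g$, or $g=0$ if there is none.
By \eqref{eq:path}, $H_j(i)$ is the minimum of
$H_j^l(i-1)+\one_{Q_l}(i)$ over $j\le l\le k$. Since $H_j^l$ is weakly
decreasing in $l$,
\begin{equation}\label{eq:middle}
H_j(i)=\min\bigl(H_j(i-1)+1,\ H_j^g(i-1)\bigr),
\end{equation}
where the second term is omitted if $g<j$. For every $e\ge1$ the lowest
unmatched row is an $R$-row, so $g$ is the same for all $e\ge1$. Now use (a).

\smallskip
(c) \emph{For the head, $H_j(i)=\min(H_j(i-1)+1,H_j(i+1))$.}

The inequality $\le$ holds for any height function. If $g\ge j$, then either
row $g$ has neither site terminal or it is a matched $R$-row. In both cases
$i+1\notin Q_{g'}$ for some $g'\ge g$, so $H_j(i+1)\le H_j^g(i-1)$. Thus
\eqref{eq:middle} gives the reverse inequality.

\smallskip
Call a string \emph{good} if $c_j=u(j,n)$ and $N_j(p)\ge u(j,p)$ for all $j$
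and all $p\ne i$. This makes sense by (a), and it is the same notion for $u$
and $s_iu$. If the head of a string has weight $\omega$, the whole string has
weight $\pi_i\omega$, which is symmetric in $x_i$ and $x_{i+1}$.

If $u_i\ge u_{i+1}$, then $u(j,i)=\max(u(j,i-1),u(j,i+1)-1)$, so the
inequality for $p=i$ follows from the others. Hence $[u]_k$ is the total
weight of the good strings, which proves the first statement.

If $u_i<u_{i+1}$, then $u(j,i)=\min(u(j,i-1)+1,u(j,i+1))$. By (c), the head
of every good string dominates $u$. By (b), either all or none of its other
members do. So each good string contributes $\omega$ or $\pi_i\omega$ to
$[u]_k$. Since $\pi_i^2=\pi_i$, it contributes $\pi_i\omega$ to $\pi_i[u]_k$,
just as it does to $[s_iu]_k$.
\end{proof}

For a set $Z=\{z_1,\dots,z_N\}$ of consecutive variables $x_i$, let $\pi_Z$
be the product of the $\pi_i$ along a reduced word for the longest
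permutation of $Z$. We recall its standard properties~\cite{La}. It is linear
over the polynomials that are symmetric in $Z$, and it fixes them. It
satisfies $\pi_Z\pi_i=\pi_Z$ whenever $x_i,x_{i+1}\in Z$. Finally,
\begin{equation}\label{eq:alt}
\pi_Z(z_1^{\kappa_1}\cdots z_N^{\kappa_N})
=\det\bigl[z_i^{\kappa_j+N-j}\bigr]\big/\det\bigl[z_i^{N-j}\bigr].
\end{equation}

\begin{coro}\label{co:second}
Suppose that $u$ is weakly decreasing on an interval of sites with variables
$Z$. Let $u^*$ be obtained by moving the letters $\infty$ in this interval to
its right end. Then $[u]_k=\pi_Z[u^*]_k$.
\end{coro}
\begin{proof}
By Lemma~\ref{lm:second}, $[u]_k$ is symmetric in $Z$, and it is obtained
from $[u^*]_k$ by applying operators $\pi_i$ with $x_i,x_{i+1}\in Z$. Apply
$\pi_Z$ to this identity.
\end{proof}

\section{The determinant}\label{sec:det}
We now show that the determinant in Theorem~\ref{th:ring} can be built up by
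the operators $\pi_Z$. We work with functions $f(X,Y)$ that are symmetric in
each of two infinite alphabets, using the notation of~\cite{Mac}. For a third
alphabet $Z$, define $f(X-Z,Y+Z)$ by subtracting the power sum $p_l(Z)$ from
$p_l(X)$ and adding it to $p_l(Y)$, for every $l$. If we specialize to finite
alphabets with $Z\subseteq X$, this just moves $Z$ from $X$ to $Y$.

Write $\tau_\zeta f$ for the case of a single variable $Z=\{\zeta\}$. The
maps $\tau_\zeta$ are commuting ring automorphisms. With
$E_X(z)=\sum_le_l(X)z^l$, we have
\begin{equation}\label{eq:tau}
\tau_\zeta E_X(z)=\frac{E_X(z)}{1+\zeta z},\qquad
\tau_\zeta E_Y(z)=(1+\zeta z)E_Y(z).
\end{equation}
Define operators
\[
A_af=[z^a]\,E_X(z)\,\tau_{-1/z}^{-1}f,\qquad
B_bf=[w^b]\,E_Y(w)\,\tau_{-1/w}f,
\]
where $[z^a]$ extracts a coefficient. Exchanging $X$ and $Y$ exchanges $A$
with $B$, and $\tau$ with $\tau^{-1}$. Up to conjugating Schur functions,
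these are the creation operators of Orr and Shimozono~\cite{OS} for a cycle
with two vertices, with all parameters equal to one. Put
\[
D_{a,b}=A_{a_k}B_{b_k}\cdots A_{a_2}B_{b_2}A_{a_1}B_{b_1}1 .
\]

\begin{lemma}\label{lm:cauchy}
We have
\[
D_{a,b}=\det\Bigl[\sum_{d\in\Z}(\one_{d\ge0}-\one_{i<j})\,
e_{a_i+d}(X)\,e_{b_j-d}(Y)\Bigr]_{i,j=1}^k .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:tau}, $D_{a,b}$ is the coefficient of
$\prod_iz_i^{a_i}w_i^{b_i}$ in
\[
\prod_iE_X(z_i)E_Y(w_i)\cdot
\frac{\prod_{i>j}(1-z_j/z_i)(1-w_j/w_i)}
{\prod_{i\ge j}(1-w_j/z_i)\prod_{i>j}(1-z_j/w_i)},
\]
expanded for $|z_k|>|w_k|>\dots>|z_1|>|w_1|$. By Cauchy's determinant, the
fraction equals $\det[z_i/(z_i-w_j)]$. In this domain,
\[
\frac{z_i}{z_i-w_j}=\sum_{d\in\Z}(\one_{d\ge0}-\one_{i<j})(w_j/z_i)^d .
\]
Now extract the coefficient from each term of the determinant.
\end{proof}

\begin{lemma}\label{lm:degree}
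Let $a\ge0$, and let $f$ be obtained from $1$ by applying operators $A$ and
$B$ alternately, where each $A$ has index at most $a$. Then $\tau_\zeta f$
has degree at most $a+1$ in $\zeta$.
\end{lemma}
\begin{proof}
Write $\delta(g)$ for the degree of $\tau_\zeta g$ in $\zeta$. It suffices to
prove
\[
\delta(B_lg)\le\delta(g)+1,\qquad\delta(A_lg)\le\max(l,\delta(g)-1),
\]
for then the degree is at most $a$ after each $A$, and at most $a+1$ after
each $B$. The first inequality follows from
$\tau_\zeta B_lg=[w^l](1+\zeta w)E_Y(w)\tau_{-1/w}\tau_\zeta g$.

For the second, we have
\[
\tau_\zeta A_lg=[z^l]\frac{P(z)}{1+\zeta z},\qquad
P(z)=E_X(z)\,\tau_{-1/z}^{-1}\tau_\zeta g .
\]
It is enough to bound the degree after specializing $X$ and $Y$ to arbitrary
finite sets of variables. Then $P(z)=\sum_hP_hz^h$ is a Laurent polynomial,
each $P_h$ has degree at most $\delta(g)$ in $\zeta$, and
$P(-1/\zeta)=E_X(-1/\zeta)g$. Therefore
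\[
\tau_\zeta A_lg=\sum_{h\le l}P_h(-\zeta)^{l-h}
=(-\zeta)^lE_X(-1/\zeta)g-\sum_{h>l}P_h(-\zeta)^{l-h}.
\]
The two terms on the right have degrees at most $l$ and $\delta(g)-1$.
\end{proof}

For a finite set $Z$ of variables, let $x_Z$ denote their product.

\begin{lemma}\label{lm:push}
Let $a$ and $f$ be as in Lemma~\ref{lm:degree}, and let $X$ and $Y$ be
disjoint finite sets of variables. Suppose that $X$ consists of $N\ge a$
consecutive variables, of which $X'$ are the first $a$ and $X''$ are the
rest. Then
\[
(A_af)(X,Y)=\pi_X\bigl(x_{X'}\,f(X',X''\cup Y)\bigr).
\]
The same holds with the roles of $X$ and $Y$, and of $A$ and $B$, exchanged.
\end{lemma}
\begin{proof}
Expand in Schur functions of $Z$:
\[
f(X-Z,Y+Z)=\sum_\lambda s_\lambda(Z)f_\lambda(X,Y).
\]
By Lemma~\ref{lm:degree}, the left hand side has degree at most $a+1$ in each
variable of $Z$. So $f_\lambda=0$ unless $\lambda_1\le a+1$.

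The substitution $p_l(Z)=-\zeta^l$ sends $s_{(1^h)}(Z)$ to $(-\zeta)^h$ and
all other Schur functions to zero. Hence
$\tau_{-1/z}^{-1}f=\sum_hz^{-h}f_{(1^h)}$, and
\[
A_af=\sum_{h\ge0}e_{a+h}(X)f_{(1^h)}(X,Y).
\]
On the other hand, taking $Z=X''$ gives
\[
\pi_X\bigl(x_{X'}f(X',X''\cup Y)\bigr)
=\sum_\lambda\pi_X\bigl(x_{X'}s_\lambda(X'')\bigr)f_\lambda(X,Y).
\]
Only partitions with at most $N-a$ parts contribute. Since
$\pi_X\pi_{X''}=\pi_X$, the coefficient of $f_\lambda$ is \eqref{eq:alt} with
$\kappa=(1^a,\lambda)$. If $2\le\lambda_1\le a+1$, the exponent
$\lambda_1+N-a-1$ repeats one of the first $a$ exponents $N,\dots,N-a+1$, so
the coefficient vanishes. If $\lambda=(1^h)$, it equals $e_{a+h}(X)$. As
$e_{a+h}(X)=0$ for $h>N-a$, the two sums agree.
\end{proof}

\section{Finishing the proof}\label{sec:proof}

\begin{prop}\label{pr:main}
Let $0\le m\le n$, $X=\{x_1,\dots,x_m\}$ and $Y=\{x_{m+1},\dots,x_n\}$. Let
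$u$ be weakly decreasing on each of the intervals $[1,m]$ and $[m+1,n]$.
Suppose that they contain, respectively, $a_j$ and $b_j$ letters that are at
most $j$. Then $[u]_k=D_{a,b}(X,Y)$.
\end{prop}
\begin{proof}
We use induction on $k$. For $k=0$ both sides are $1$. For $k\ge1$, write
\[
u=\infty^g\beta\,\infty^h\gamma,
\]
where $\beta$ and $\gamma$ have only finite letters, $|\beta|=a_k$,
$|\gamma|=b_k$ and $g=m-a_k$. Divide $x_1,\dots,x_n$ into consecutive groups
$X_1,X_2,X_3$ of sizes $a_k$, $b_k$ and $g+h$. Let
$f=A_{a_{k-1}}B_{b_{k-1}}\cdots A_{a_1}B_{b_1}1$.

First we fill the last queue and remove it. Applying Lemma~\ref{lm:first}
$g+h$ times, and then \eqref{eq:full}, gives
\begin{align*}
[\beta\gamma\infty^{g+h}]_k(X_1,X_2,X_3)
&=x_{X_3}^{-1}\,[k^{g+h}\beta\gamma]_k(X_3,X_1,X_2)\\
&=x_{X_1}x_{X_2}\,[\infty^{g+h}\beta^-\gamma^-]_{k-1}(X_3,X_1,X_2)\\
&=x_{X_1}x_{X_2}\,f(X_1\cup X_3,X_2).
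\end{align*}
The last step is the induction hypothesis, applied to the weakly decreasing
words $\infty^{g+h}\beta^-$ and $\gamma^-$.

Next we move the letters $\infty$ past $\gamma$. Every $B$ in $f$ has index
at most $b_k$, so Corollary~\ref{co:second} and Lemma~\ref{lm:push} give
\[
[\beta\infty^{g+h}\gamma]_k
=x_{X_1}\,\pi_{X_2\cup X_3}\bigl(x_{X_2}f(X_1\cup X_3,X_2)\bigr)
=x_{X_1}\,(B_{b_k}f)(X_1,X_2\cup X_3).
\]
Finally we move $g$ of them past $\beta$. Every $A$ in $B_{b_k}f$ has index
at most $a_k$, and $X_2\cup X_3=(X\setminus X_1)\cup Y$. So the same two
results give
\[
[u]_k=\pi_X\bigl(x_{X_1}(B_{b_k}f)(X_1,(X\setminus X_1)\cup Y)\bigr)
=(A_{a_k}B_{b_k}f)(X,Y).\qedhere
\]
\end{proof}

\subsubsection*{Example}
For $u=\infty12$ and $m=k=2$, the three steps are
\begin{align*}
[12\infty]_2&=x_1x_2\,[\infty1\infty]_1(x_3,x_1,x_2)=x_1x_2(x_1+x_3),\\
[1\infty2]_2&=\pi_2[12\infty]_2=x_1(x_1x_2+x_1x_3+x_2x_3),\\
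[\infty12]_2&=\pi_1[1\infty2]_2=(x_1+x_2)(x_1x_2+x_1x_3+x_2x_3).
\end{align*}
The last polynomial is the determinant in Lemma~\ref{lm:cauchy} for
$a=(1,1)$ and $b=(0,1)$.

\begin{proof}[Proof of Theorem~\ref{th:ring}]
Let $u$ be as in Proposition~\ref{pr:main}. Then
\[
u(j,p)=\begin{cases}
\max(0,\ a_j-(m-p))&\text{if }p\le m,\\
\max(a_j,\ c_j-(n-p))&\text{if }p\ge m.
\end{cases}
\]
Since $N_j(p)$ goes from $0$ to $c_j$ in steps of $0$ or $1$, a multi-line
queue with row sizes $c_j$ dominates $u$ if and only if $N_j(m)\ge a_j$ for
all $j$. Put all $x_i=1$ in Proposition~\ref{pr:main} and
Lemma~\ref{lm:cauchy}, and apply Theorem~\ref{th:FM}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:line}]
We use the following result from~\cite{AAV}, in the form given
in~\cite[Theorem~2.2 and Lemma~2.3]{BSS2}. The multi-type TASEP on $\Z$ has a
unique translation-invariant stationary distribution under which, for each
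$j$, the sites with letters at most $j$ form an i.i.d.\ Bernoulli set of
density $\rho_j$. For jumps to the right, these sets are jointly distributed
as the sets $\{i:U_i\le2\rho_j-1\}$. For jumps to the left, the picture is
reflected.

Take the stationary distribution on the ring with
$c_j=\lfloor\rho_jn\rfloor$, extend it periodically to $\Z$, and let
$n\to\infty$. Any subsequential limit is translation invariant. It is
stationary, because the generator applied to a fixed local function has mean
zero for all large $n$. On the ring, the sites with letters at most $j$ form
a uniformly random $c_j$-subset, so in the limit they form a Bernoulli set of
density $\rho_j$. By uniqueness, the distributions converge to the one above.
Reflection does not affect the law of the counts in an interval, so
$(N_j)_j$ converges in distribution to $(N_{\rho_j})_j$.

Theorem~\ref{th:ring} applies for all large $n$. Divide column $j$ of its
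matrix by $\binom n{c_j}$ and substitute $h=a_i+d$. For every fixed integer
$e$,
\[
\binom{n-m}{c_j-e}\Big/\binom n{c_j}\to\rho_j^e(1-\rho_j)^{m-e}.
\]
Taking $e=h+a_j-a_i$, we see that the $(i,j)$ entry tends to
\[
\Bigl(\frac{\rho_j}{1-\rho_j}\Bigr)^{a_j-a_i}\sum_{h=0}^m
(\one_{h\ge a_i}-\one_{i<j})\binom mh\rho_j^h(1-\rho_j)^{m-h}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $L\to\infty$, and put $m=\lfloor2tL\rfloor$ and
$\rho_j=(1+\mu_jL^{-1/2})/2$. By~\cite[Theorem~2.5]{BSS2} with $v=0$, whose
proof includes the convergence of finite-dimensional distributions,
\[
\bigl(L^{-1/2}(2N_{\rho_j}-m)\bigr)_{j=1}^k\to(G_{\mu_j})_{j=1}^k
\quad\text{in distribution}.
\]
Apply Theorem~\ref{th:line} with $a_j=\lceil(m+y_jL^{1/2})/2\rceil$. Each
$G_{\mu_j}$ has a continuous distribution, so the probabilities on both sides
converge to those in Theorem~\ref{th:main}. Finally,
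\[
(a_j-a_i)\log\frac{\rho_j}{1-\rho_j}\to\mu_j(y_j-y_i).\qedhere
\]
\end{proof}

\section{Explicit formulas}\label{sec:explicit}
Theorem~\ref{th:main} describes the process at finitely many directions. We
now convert it into a density for the whole path on an interval. Given
$y_1<\dots<y_\ell$ and $0\le j\le\ell$, let $F_j(\mu)\in\R^{2\ell}$ be the
column vector whose entries in positions $2i-1$ and $2i$ are
\[
f^\pm_\mu(y_i)\qquad\text{and}\qquad-\partial_yf^\pm_\mu(y_i),
\]
with the sign $+$ if $i>j$ and $-$ if $i\le j$. The densities below are
densities of the law restricted to the stated event, so their total mass is
the probability of that event.

\begin{lemma}\label{lm:blocks}
Let $\mu_1<\dots<\mu_{2\ell}$. Consider the event that $G$ is constant on
each interval $[\mu_{2i-1},\mu_{2i}]$, with $\ell$ distinct values. On this
event, the values $y_1<\dots<y_\ell$ have the density
\[
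\prod_{i=1}^\ell e^{(\mu_{2i-1}+\mu_{2i})y_i-(\mu_{2i-1}^2+\mu_{2i}^2)t}\cdot
\det\bigl(F_{\lfloor j/2\rfloor}(\mu_j)\bigr)_{j=1}^{2\ell}.
\]
\end{lemma}
\begin{proof}
By monotonicity, $G_{\mu_{2i-1}}$ and $G_{\mu_{2i}}$ both lie in
$[y_i,y_i+\varepsilon)$ exactly when $G_{\mu_{2i-1}}\ge y_i$ and
$y_i\le G_{\mu_{2i}}<y_i+\varepsilon$. For small $\varepsilon$, the
probability that this happens for all $i$ is therefore an $\ell$-fold
difference of \eqref{eq:f} in the thresholds of even index. It equals
$\varepsilon^\ell R+O(\varepsilon^{\ell+1})$, locally uniformly in $y$. Here
$R$ is obtained from \eqref{eq:f} by differentiating once in each of these
thresholds, with a minus sign, and then putting the thresholds of index
$2i-1$ and $2i$ equal to $y_i$.

By \eqref{eq:ode}, the differentiation turns the $(2i,j)$ entry of the matrix
into
\[
\varphi(y_i)+(\mu_j-\mu_{2i})f^\pm_{\mu_j}(y_i).
\]
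For $j=2i$ the sign is irrelevant, so we may use the signs of row $2i-1$,
namely $+$ exactly when $j<2i$. Adding $\mu_{2i}$ times row $2i-1$ now gives
$-\partial_yf^\pm_{\mu_j}(y_i)$. Thus $R$ is the stated expression.

Take separated bounded intervals $K_1<\dots<K_\ell$ with dyadic endpoints,
and divide them into cells of length $\varepsilon=2^{-N}$. Sum the above
probabilities over all choices of one cell in each $K_i$. As $N\to\infty$,
the sum decreases to the probability that
$G_{\mu_{2i-1}}=G_{\mu_{2i}}\in K_i$ for all $i$. It also tends to the
integral of $R$ over $K_1\times\dots\times K_\ell$.
\end{proof}

\begin{theo}\label{th:path}
Fix $\ell\ge1$ and an interval $[\nu_0,\nu_\ell]$. On the event that $G$ has
exactly $\ell-1$ jumps in this interval, the locations
$\nu_1<\dots<\nu_{\ell-1}$ of the jumps and the successive values
$y_1<\dots<y_\ell$ have the joint density
\begin{multline*}
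\prod_{i=1}^\ell e^{(\nu_{i-1}+\nu_i)y_i-(\nu_{i-1}^2+\nu_i^2)t}\\
\times\det\bigl(F_0(\nu_0),\ F_1(\nu_1),F_1'(\nu_1),\ \dots,\
F_{\ell-1}(\nu_{\ell-1}),F_{\ell-1}'(\nu_{\ell-1}),\ F_\ell(\nu_\ell)\bigr).
\end{multline*}
\end{theo}
\begin{proof}
Apply Lemma~\ref{lm:blocks} with $\mu_1=\nu_0$, $\mu_{2\ell}=\nu_\ell$, and
$\mu_{2j}=\nu_j$, $\mu_{2j+1}=\nu_j+\varepsilon$ for $0<j<\ell$. The event is
then that all jumps lie in the cells $(\nu_j,\nu_j+\varepsilon]$ and that
each cell contains at least one. Columns $2j$ and $2j+1$ are $F_j(\nu_j)$ and
$F_j(\nu_j+\varepsilon)$. Subtracting the former from the latter shows that
the density in the lemma is $\varepsilon^{\ell-1}$ times the stated
expression, up to a locally uniform error $O(\varepsilon^\ell)$.

Integrate over a box of values as before. Sum over all choices of one dyadic
cell in each of $\ell-1$ separated intervals inside $(\nu_0,\nu_\ell)$, and
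let $\varepsilon\to0$. There are finitely many jumps, so the events converge
to the event that there is exactly one jump in each of these intervals and no
other, with the values in the box. The sums converge to the integral of the
stated density. Almost surely there is no jump at $\nu_0$ or $\nu_\ell$,
since $G$ is monotone with a continuous mean, so this proves the theorem.
\end{proof}

For example, take $\ell=2$ and let the interval shrink to the point $0$. With
$\Phi$ the distribution function of $\varphi$, the formula says that jumps
from $y_1$ to $y_2>y_1$ occur with intensity
\[
\varphi(y_1)(1-\Phi(y_2))+\Phi(y_1)\varphi(y_2).
\]
The total intensity is $2\int\Phi(1-\Phi)=2\sqrt{2t/\pi}$.

\section{Open questions and a conjecture}\label{sec:future}
All our results concern a single value of $t$. It would be interesting to
have equally explicit formulas for the joint law of $G_{\mu_j}(t_i)$ with
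several $t_i$. We would also like to understand the resemblance to Warren's
formula. Is there a system of coalescing paths that produces the exponential
factors in Theorem~\ref{th:main}?

The matrices in Theorems~\ref{th:main} and~\ref{th:line} are built in the
same way from an exponential family of distributions, and we expect one more
instance. In exponential last-passage percolation, let $W_\lambda$ be the
Busemann function between two sites at distance $m$ on a horizontal line.
Parametrize the directions so that $W_\lambda$ is a sum of $m$ independent
exponential variables of rate $\lambda\in(0,1)$.

\begin{conj}
For $\lambda_1>\dots>\lambda_k$ and $0\le y_1\le\dots\le y_k$,
\[
\PP(W_{\lambda_j}\ge y_j\ \forall j)
=\det\Bigl[e^{-\lambda_j(y_j-y_i)}
\bigl(\PP(W_{\lambda_j}\ge y_i)-\one_{i<j}\bigr)\Bigr]_{i,j=1}^k .
\]
\end{conj}

For $m=1$ the determinant equals $\exp(-\sum_j\lambda_j(y_j-y_{j-1}))$, where
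$y_0=0$. This is the value given by the independent increments found
in~\cite{FS}, so the conjecture holds in that case for every $k$.

\begin{thebibliography}{99}

\bibitem{AS} E.~Aas and J.~Sj\"ostrand, \emph{A product formula for the TASEP
on a ring}, arXiv:1312.2493.

\bibitem{AAV} G.~Amir, O.~Angel and B.~Valk\'o, \emph{The TASEP speed
process}, Ann. Probab. \textbf{39} (2011), 1205--1242.

\bibitem{BEMSS} E.~Bates, E.~Emrah, J.~Martin, T.~Sepp\"al\"ainen and
E.~Sorensen, \emph{Permutation invariance in last-passage percolation and the
distribution of the Busemann process}, arXiv:2506.12641.

\bibitem{Bu} O.~Busani, \emph{Diffusive scaling limit of the Busemann process
in last passage percolation}, arXiv:2110.03808.

\bibitem{BSS1} O.~Busani, T.~Sepp\"al\"ainen and E.~Sorensen, \emph{The
stationary horizon and semi-infinite geodesics in the directed landscape},
Ann. Probab. \textbf{52} (2024), 1--66.

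\bibitem{BSS2} O.~Busani, T.~Sepp\"al\"ainen and E.~Sorensen, \emph{Scaling
limit of the TASEP speed process}, arXiv:2211.04651.

\bibitem{Ca} L.~Cantini, \emph{Inhomogenous multispecies TASEP on a ring with
spectral parameters}, arXiv:1602.07921.

\bibitem{CMW} S.~Corteel, O.~Mandelshtam and L.~Williams, \emph{From
multiline queues to Macdonald polynomials via the exclusion process}, Amer.
J. Math. \textbf{144} (2022), 395--436.

\bibitem{FS} W.-T.~Fan and T.~Sepp\"al\"ainen, \emph{Joint distribution of
Busemann functions in the exactly solvable corner growth model}, Probab.
Math. Phys. \textbf{1} (2020), 55--100.

\bibitem{FM} P.~A.~Ferrari and J.~B.~Martin, \emph{Stationary distributions
of multi-type totally asymmetric exclusion processes}, Ann. Probab.
\textbf{35} (2007), 807--832.

\bibitem{Kn} F.~Knop, \emph{Integrality of two variable Kostka functions}, J.
Reine Angew. Math. \textbf{482} (1997), 177--189.

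\bibitem{La} A.~Lascoux, \emph{Symmetric functions and combinatorial
operators on polynomials}, CBMS Regional Conference Series in Mathematics 99,
Amer. Math. Soc., 2003.

\bibitem{Mac} I.~G.~Macdonald, \emph{Symmetric functions and Hall
polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem{OS} D.~Orr and M.~Shimozono, \emph{Quiver Hall--Littlewood functions
and Kostka--Shoji polynomials}, arXiv:1704.05178.

\bibitem{Sahi} S.~Sahi, \emph{Interpolation, integrality, and a
generalization of Macdonald's polynomials}, Internat. Math. Res. Notices
(1996), 457--471.

\bibitem{San} Y.~B.~Sanderson, \emph{On the connection between Macdonald
polynomials and Demazure characters}, J. Algebraic Combin. \textbf{11}
(2000), 269--275.

\bibitem{SS} T.~Sepp\"al\"ainen and E.~Sorensen, \emph{Global structure of
semi-infinite geodesics and competition interfaces in Brownian last-passage
percolation}, arXiv:2112.10729.

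\bibitem{Wa} J.~Warren, \emph{Dyson's Brownian motions, intertwining and
interlacing}, Electron. J. Probab. \textbf{12} (2007), 573--590.

\end{thebibliography}

\end{document}
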